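\documentclass[12pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\ZZ}{\mathfrak{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\trank}{trank}
\DeclareMathOperator{\GL}{GL}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}

\begin{document}

\title{Typical ranks of real $m\times n\times(m-1)n$ tensors\\
by an exchange of slices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Real tensors of a given size can have more than one typical rank.
For $3\le m\le n$ and $p=(m-1)n$, Sumi, Miyazaki and Sakata proved that the
typical ranks of $m\times n\times p$ tensors are $p$ and $p+1$ when $m$ is at
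most the Hurwitz--Radon number $\rho(n)$, and that otherwise $p$ is the only
one. We give a short proof. Its main step is linear algebra: if one slice has
rank at most one, then small perturbations allow the other slices to be
exchanged, one at a time, for matrices of rank at most one.
No irreducibility theorem, Bertini theorem or general position theorem is used.
\end{abstract}

\section{Introduction}

Writing an array of data as a sum of rank one tensors is a standard method of
multiway analysis \cite{KB}. The least number of summands is the rank of the
array. We work over $\R$ and give the space $\R^{m\times n\times p}$ of
$m\times n\times p$ tensors its Euclidean topology. An integer $r$ is a
\emph{typical rank} if all tensors in some nonempty open set have rank $r$.
We write $\trank(m,n,p)$ for the set of typical ranks.

Ten Berge and Kiers \cite{tBK} found this set for $m=2$. For $3\le m\le n$,
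ten Berge \cite{tB} showed that it is $\{p\}$ when $(m-1)n<p<mn$.
The answer at $p=(m-1)n$ involves the Hurwitz--Radon number: if $n$ is an odd
multiple of $2^{b+4c}$, where $0\le b\le3$ and $c\ge0$, then $\rho(n)=2^b+8c$.
Sumi, Sakata and Miyazaki \cite{SSM13} obtained two typical ranks for
$m\le\rho(n)$, and the same authors proved the converse in \cite{SMS15}.
Our aim is a simple proof of their whole result.

\begin{thm}[{\cite[Theorem~1.1]{SMS15}}]\label{thm:main}
If $3\le m\le n$ and $p=(m-1)n$, then
\[
\trank(m,n,p)=
\begin{cases}
\{p\}, & m>\rho(n),\\
\{p,p+1\}, & m\le\rho(n).
\end{cases}
\]
\end{thm}

The number $\rho(n)$ comes from the theorem of Hurwitz, Radon and Adams on
nonsingular bilinear maps (Theorem~\ref{thm:Adams}). Like the earlier authors,
we quote that theorem; the task is to reduce the question on ranks to it.
In \cite{SMS15} the reduction rests on the irreducibility of a generic
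determinantal polynomial. In \cite{SMS17} it is extended to
$(m-1)(n-1)+2\le p\le mn$ by means of determinantal ideals.
The simplest earlier reduction that we know is due to Breiding, Eggleston and
Rosana \cite[Section~3]{BER}. They show, in the same range, that a general
$p$-dimensional space of real $m\times n$ matrices is spanned by rank one
matrices as soon as it contains one. For this they pass to the complex Segre
variety and use the General Position Theorem, Bertini's theorem, and the Zariski
density of the real points of a linear section. A further argument on
Grassmannians gives the upper bound $p+1$.

We replace all of these tools by an induction on the number of slices of rank
at most one. Write a tensor as the list $T=(A_1;\ldots;A_p)$ of its $m\times n$
slices, and put
\begin{align*}
\ZZ&=\overline{\{T\in\R^{m\times n\times p}\mid \rank T\le p\}},\\
\DD&=\{T\in\R^{m\times n\times p}\mid
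\rank(c_1A_1+\cdots+c_pA_p)\le1\text{ for some }c\in\R^p\setminus\{0\}\}.
\end{align*}
We prove that $\ZZ=\DD$ whenever $p\ge(m-1)(n-1)+2$. Since $\ZZ$ is closed,
we are free to perturb the tensor at every step of the induction, and the step
then comes down to expanding the product $(x+\eps u)(y+\eps v)^\top$.
The equality $\ZZ=\DD$ has no exceptional set, so the upper bound $p+1$ follows
by appending a zero slice.

The equality is a version, for closures, of the almost sure criterion in
\cite[Theorem~1.3]{BER}. We also follow \cite{BER} in enlarging $p$ by one for
the upper bound, in using transversality to see that $p$ is typical, and in the
passage to bilinear maps, whose role was discovered in \cite{SSM13,SMS17}.
Approximating a tangent line by secants is a classical device in the theory of
border rank; see for instance \cite{dSL}. The contribution of this paper is the
induction in Lemma~\ref{lem:exchange}.

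\section{Typical rank}

We need two standard facts. Let $L(T)\subset\R^{m\times n}$ denote the span of
the slices of $T$.

\begin{prop}[{cf.\ \cite[Theorem~2.4]{Fr}}]\label{prop:span}
We have $\rank T\le r$ if and only if $L(T)$ lies in the span of $r$ matrices
of rank at most one.
\end{prop}

\begin{proof}
Read slice by slice, the equation $T=\sum_{s=1}^r x_s\otimes y_s\otimes z_s$
says that $A_k=\sum_{s=1}^r(z_s)_k\,x_sy_s^\top$ for all $k$.
\end{proof}

Thus $\dim L(T)\le\rank T\le mn$, and deleting a slice does not raise the rank.
The group $\GL(p)$ acts on tensors by taking linear combinations of slices.
This action is continuous and preserves $L(T)$, so it preserves both the rank
and the set $\ZZ$.

\begin{prop}[{cf.\ \cite[Theorem~7.1]{Fr}}]\label{prop:open}
Every nonempty open set $U\subset\R^{m\times n\times p}$ has a nonempty open
subset on which the rank is constant.
\end{prop}

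\begin{proof}
For each $r\le mn$, the tensors of rank at most $r$ form the image of a
polynomial map, which is semi-algebraic by the Tarski--Seidenberg theorem
\cite[Section~2.2]{BCR}. Hence the rank is determined by the signs of finitely
many nonzero polynomials. Choose a point of $U$ at which none of them vanishes.
Their signs are constant near this point.
\end{proof}

\section{Characterization}

In this section $m,n\ge2$ and $p\ge(m-1)(n-1)+2$.
Given $x\in\R^m$, $y\in\R^n$ and a finite family $(A_j)_{j\in J}$ of $m\times n$
matrices, consider the linear map
\begin{equation}\label{eq:Lambda}
\Lambda\colon\R^m\times\R^n\times\R^J\to\R^{m\times n},\qquad
\Lambda(u,v,c)=uy^\top+xv^\top+\sum_{j\in J}c_jA_j.
\end{equation}

\begin{lemma}\label{lem:onto}
If $|J|\ge(m-1)(n-1)$, then $\Lambda$ is surjective for some $x$, $y$ and some
matrices $A_j$ of rank at most one.
\end{lemma}

\begin{proof}
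Let $x$ and $y$ be the first standard basis vectors. Then $uy^\top+xv^\top$
runs over all matrices supported on the first row and the first column.
Take for the $A_j$ the $(m-1)(n-1)$ matrix units outside that row and column,
followed by zero matrices.
\end{proof}

Let $\PP_k$ be the set of tensors whose first $k$ slices have rank at most one.
The next lemma is the main step.

\begin{lemma}\label{lem:exchange}
$\PP_k\subset\ZZ$ for $1\le k\le p$.
\end{lemma}

\begin{proof}
We use descending induction on $k$. The case $k=p$ follows from
Proposition~\ref{prop:span}. Let $1\le k<p$ and assume $\PP_{k+1}\subset\ZZ$.

Parametrize the tensors $T=(A_1;\ldots;A_p)\in\PP_k$ by writing
$A_i=x_iy_i^\top$ for $i\le k$ and leaving $A_{k+1},\ldots,A_p$ free.
Form the map \eqref{eq:Lambda} with $x=x_1$, $y=y_1$ and
$J=\{1,\ldots,p\}\setminus\{1,k+1\}$. As $|J|=p-2$, Lemma~\ref{lem:onto} shows
that some $mn\times mn$ minor of $\Lambda$ is a nonzero polynomial in the
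parameters. So $\Lambda$ is surjective for a dense set of parameters.
Since $\ZZ$ is closed, it is enough to prove $T\in\ZZ$ for these.

We can then write $A_{k+1}=uy^\top+xv^\top+\sum_{j\in J}c_jA_j$.
For $\eps\ne0$, let $T_\eps$ be obtained from $T$ by changing the slice
$A_{k+1}$ to $A'_{k+1}=A_{k+1}+\eps uv^\top$. Since $A_1=xy^\top$, we have
\[
A_1+\eps\Bigl(A'_{k+1}-\sum_{j\in J}c_jA_j\Bigr)=(x+\eps u)(y+\eps v)^\top.
\]
Exchanging the slice $A'_{k+1}$ for the left side is the action of an element
of $\GL(p)$, and it takes $T_\eps$ into $\PP_{k+1}\subset\ZZ$.
Hence $T_\eps\in\ZZ$. Letting $\eps\to0$ gives $T\in\ZZ$.
\end{proof}

\begin{thm}\label{thm:char}
$\ZZ=\DD$.
\end{thm}

\begin{proof}
A nonzero vector $c$ is the first row of an invertible matrix, so
$\DD=\GL(p)\cdot\PP_1$. Thus $\DD\subset\ZZ$ by Lemma~\ref{lem:exchange}.

Conversely, let $\rank T\le p$. If the slices are linearly dependent, then
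$T\in\DD$. If not, then $\dim L(T)=p$, so the $p$ matrices given by
Proposition~\ref{prop:span} form a basis of $L(T)$, and again $T\in\DD$.
Finally, $\DD$ is closed, because $c$ may be taken in the compact unit sphere
and the matrices of rank at most one form a closed set. Hence $\ZZ\subset\DD$.
\end{proof}

\begin{cor}\label{cor:typical}
Suppose also that $p\le mn$. Then $\trank(m,n,p)$ is $\{p\}$ if
$\DD=\R^{m\times n\times p}$, and is $\{p,p+1\}$ otherwise.
\end{cor}

\begin{proof}
The tensors with linearly independent slices are dense, so every typical rank
is at least $p$. For any $T$, Theorem~\ref{thm:char} with $p+1$ in place of $p$
shows that $(A_1;\ldots;A_p;O)$ is a limit of tensors of rank at most $p+1$.
Deleting the last slice, we see that $T$ is such a limit too.
So every typical rank is at most $p+1$.

If $\ZZ$ is the whole space, then $p+1$ is not typical. Otherwise
Proposition~\ref{prop:open}, applied to the complement of $\ZZ$, gives a
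typical rank greater than $p$, which must be $p+1$.

Since $\ZZ=\DD$, it remains to show that $p$ is always typical.
The polynomial map
\[
(x,y,c_2,\ldots,c_p,A_2,\ldots,A_p)\longmapsto
\Bigl(xy^\top+\sum_{j=2}^pc_jA_j;\,A_2;\ldots;A_p\Bigr)
\]
takes its values in $\DD$. At a point with $c=0$, its differential is the
direct sum of $\Lambda$, for $J=\{2,\ldots,p\}$, and the identity on the last
$p-1$ slices. By Lemma~\ref{lem:onto} the map is a submersion at some point,
so $\DD=\ZZ$ has nonempty interior. Proposition~\ref{prop:open} gives a
nonempty open subset of $\ZZ$ on which the rank is constant. By the definition
of $\ZZ$ this typical rank is at most $p$, and so it equals $p$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

A bilinear map $f$ is \emph{nonsingular} if $f(x,y)\ne0$ whenever $x\ne0$ and
$y\ne0$.

\begin{lemma}\label{lem:bilinear}
Let $p\le mn$. Then $\DD\ne\R^{m\times n\times p}$ if and only if there is a
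nonsingular bilinear map $\R^m\times\R^n\to\R^{mn-p}$.
\end{lemma}

\begin{proof}
A tensor $T$ lies outside $\DD$ exactly when $L(T)$ has dimension $p$ and
contains no matrix of rank one. For such a $T$, the map sending $(x,y)$ to the
class of $xy^\top$ in $\R^{m\times n}/L(T)\cong\R^{mn-p}$ is nonsingular.

Conversely, write a nonsingular map as $f(x,y)=F(xy^\top)$ with
$F\colon\R^{m\times n}\to\R^{mn-p}$ linear. The kernel of $F$ has dimension at
least $p$ and contains no matrix of rank one. Any $p$ linearly independent
matrices in it are the slices of a tensor outside $\DD$.
\end{proof}

\begin{thm}[Hurwitz \cite{Hu}, Radon \cite{Ra}, Adams \cite{Ad}; see \cite{ALP}]
\label{thm:Adams}
A nonsingular bilinear map $\R^m\times\R^n\to\R^n$ exists if and only if
$m\le\rho(n)$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $p-(m-1)(n-1)=m-1\ge2$ and $mn-p=n$. By Lemma~\ref{lem:bilinear} and
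Theorem~\ref{thm:Adams}, $\DD\ne\R^{m\times n\times p}$ if and only if
$m\le\rho(n)$. Now apply Corollary~\ref{cor:typical}.
\end{proof}

Corollary~\ref{cor:typical} and Lemma~\ref{lem:bilinear} hold for all
$(m-1)(n-1)+2\le p\le mn$, so they also reprove the determination of the
typical ranks in that range in \cite[Theorem~1.2]{SMS17}. They show, too, that
Theorem~\ref{thm:main} implies Theorem~\ref{thm:Adams} for $3\le m\le n$.
Every proof of Theorem~\ref{thm:main} must therefore either quote that
classical result or in effect prove it again.

\end{document}
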